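\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt plus 6pt}}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dichia}{\vec{\chi}_{\rm a}}
\renewcommand{\phi}{\varphi}
\let\le\leqslant
\let\ge\geqslant

\title{Acyclic Dichromatic Number of Tournaments:\\Champions without Heroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta recently determined the tournaments whose exclusion bounds the acyclic dichromatic number. Both of their proofs depend on the characterization of heroes, and the shorter one also quotes a partition theorem of Atminas. We give a short proof from first principles. We double the tournament into a single bipartite tournament, and colour the latter using two breadth-first searches. The dimatching theorem and the local-to-global theorem of the same authors follow as well.
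\end{abstract}

\section{Introduction}

The dichromatic number, studied by Neumann-Lara~\cite{NL}, is the number of colours needed to colour a digraph with no monochromatic directed cycle. The tournaments whose exclusion from a tournament bounds this number are called heroes. They were characterized by Berger, Choromanski, Chudnovsky, Fox, Loebl, Scott, Seymour, and Thomass\'e~\cite{hero}. Later, Harutyunyan, Le, Thomass\'e, and Wu~\cite{HLTW} showed that the dichromatic number of a tournament is bounded in terms of the dichromatic numbers of its out-neighbourhoods.

By analogy with Gr\"unbaum's acyclic colourings of graphs~\cite{Grunbaum}, Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY} proposed to forbid also the directed cycles that alternate between two colours. They conjectured counterparts of the two theorems above for the resulting parameter, and both conjectures were proved by Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta~\cite{champions}. The purpose of this note is to give a simpler proof of the results of~\cite{champions}, which relies on no outside theorem.

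\subsection{Definitions and notations}

Digraphs are finite, and have no loops and at most one arc between any two vertices. We put $[n]=\{1,\dots,n\}$. The notation $u\ra v$ means that $uv$ is an arc, with \emph{tail} $u$ and \emph{head} $v$, and $X\Ra Y$ means that $x\ra y$ whenever $x\in X$ and $y\in Y$. The out-neighbourhood and in-neighbourhood of $v$ are $v^+$ and $v^-$. For a digraph $D$, the subdigraph induced by $X$ is $D[X]$, and for disjoint $X$ and $Y$, the subdigraph formed by the arcs between $X$ and $Y$ is $D[X,Y]$.

A \emph{tournament} is an oriented complete graph, and a \emph{bipartite tournament} is an oriented complete bipartite graph, given with its two \emph{sides} (which may be empty). The transitive tournament of order $k$ is $TT_k$. The tournament $\Delta(1,1,k)$ consists of two vertices $a,b$ and a copy $Q$ of $TT_k$, with $a\ra b\Ra Q\Ra a$. For tournaments $H_1$ and $H_2$, the tournament $H_1\Ra H_2$ consists of a copy of each, with all the arcs between them leaving $H_1$.

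\subsection{Acyclic dicolouring and main result}

An \emph{acyclic dicolouring} of $D$ is a vertex colouring in which $D[X]$ and $D[X,Y]$ are acyclic for all distinct colour classes $X$ and $Y$. The fewest colours in such a colouring is the \emph{acyclic dichromatic number} $\dichia(D)$. We call $H$ a \emph{champion} when $\dichia$ is bounded on the tournaments that contain no copy of $H$. Let
\[
    C_k = TT_k\Ra\big(\Delta(1,1,k)\Ra TT_k\big).
\]
It was shown in~\cite{BPY} that each champion is a subtournament of some $C_k$. The main theorem of~\cite{champions} gives the converse.

\begin{restatable}[Aboulker {\it et al.}~\cite{champions}]{theorem}{mainthm}\label{thm:main}
    The tournament $C_k$ is a champion for all $k\ge 1$.
\end{restatable}

A \emph{dimatching} of size $n$ consists of $n$ vertex-disjoint arcs $a_1b_1,\dots,a_nb_n$ such that $b_j\ra a_i$ whenever $i\ne j$. It goes \emph{from $X$ to $Y$} if its tails are in $X$ and its heads are in $Y$. As in~\cite{champions}, we derive Theorem~\ref{thm:main} from the fact that a tournament with large $\dichia$ has a large dimatching. We prove this fact with an explicit bound, expressed through the sequence
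\[
    c_0=1,\qquad c_s=16\,(c_{s-1}+1)^{4s}\quad\text{for } s\ge 1.
\]

\begin{restatable}{theorem}{dimatchingthm}\label{thm:dimatching}
    Let $n\ge 1$. If a tournament $T$ has no dimatching of size $n$, then $\dichia(T)\le c_{2n+4}^{\,2}$.
\end{restatable}

The local-to-global theorem of~\cite{champions} is another consequence.

\begin{restatable}{theorem}{localthm}\label{thm:local}
    Let $T$ be a tournament and $t\ge 1$ an integer. If $\dichia(T[v^+])\le t$ for every vertex $v$, then $\dichia(T)\le c_{4t^2+8}^{\,2}$.
\end{restatable}

The first proof in~\cite{champions} splits the tournament into boundedly many transitive sets using the characterization of heroes. It then passes to pairs of these sets through a covering lemma, and applies a theorem of Atminas~\cite[Theorem~2.1]{Atminas} to each pair. The second proof keeps the first two steps, and replaces the third by an induction on three parameters involving interval graphs.

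Our argument has two steps. The first (Lemma~\ref{lem:double}) doubles every vertex, so that directed triangles become directed $4$-cycles in one bipartite tournament. Cycles inside a colour class and cycles between two classes are then the same problem, and neither heroes nor the covering lemma are needed. The second (Lemma~\ref{lem:bipartite}) solves this problem in under a page.

Lemma~\ref{lem:bipartite} is Atminas's theorem stated for orientations, and the plan of its proof is also due to him: induct on the sum of two matching sizes, arrange the vertices in layers, cut each layer into boundedly many pieces, and reuse colours periodically. He does this by building and refining ``chain templates'' from a vertex of minimum degree. We simply use the distances from and to an arbitrary vertex, and each of the two searches handles the one pair of layers that the other misses. Related uses of shortest paths and small dominating sets to colour tournaments appear in the work of Klingelhoefer and Newman~\cite{KN}.

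\section{Proofs}

We prove Theorems~\ref{thm:main}, \ref{thm:dimatching}, and~\ref{thm:local} in this order. The deductions of the first and third from the second follow~\cite{champions} with minor changes, and are included to keep the note self-contained.

\begin{remark}
    The constants are not optimized. Since $c_s+1\le (c_{s-1}+1)^{4s+5}$, we have $\log_2 c_s\le 9^s s!$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\mainthm*

We use the halving argument of Erd\H{o}s and Moser~\cite{EM} in the following form.

\begin{lemma}\label{lem:halving}
    Let $j\ge 0$ and $m\ge 1$. A tournament with at least $2^jm$ vertices has a transitive set $P$ of $j$ vertices and a set $Z$ of $m$ other vertices such that $P\Ra Z$.
\end{lemma}
\begin{proof}
    This is clear for $j=0$. For $j\ge 1$, the average out-degree is at least $2^{j-1}m-\frac12$, so some vertex $v$ has at least $2^{j-1}m$ out-neighbours. Apply induction inside $v^+$, and add $v$ to $P$.
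\end{proof}

By Theorem~\ref{thm:dimatching}, it is enough to find $C_k$ in any tournament with a dimatching of size $8^k$. Among the heads, Lemma~\ref{lem:halving} gives a transitive set $P$ of size $k$ and a set $Z$ of size $4^k$ with $P\Ra Z$. Among the tails matched to $Z$, the same lemma (with $j=2k$ and $m=1$) gives a transitive set of size $2k+1$. Call its first $k$ vertices $Q$, its middle vertex $a$, and its last $k$ vertices $R$. Let $b\in Z$ be the head matched to $a$.

Each head sends an arc to every tail except its own. Hence $a\ra b\Ra Q\Ra a$, and
\[
    P\Ra \{a,b\}\cup Q\cup R \qquad\text{and}\qquad \{a,b\}\cup Q\Ra R.
\]
These vertices induce $C_k$. \qed

\subsection{Proof of Theorem~\ref{thm:dimatching}}
\dimatchingthm*

Given a vertex colouring of a digraph, a directed $4$-cycle $xyx'y'$ is \emph{alternating} if $x,x'$ have the same colour and $y,y'$ have the same colour (these two colours may be equal). A colouring is \emph{good} if it has no alternating $4$-cycle. For a bipartite tournament $D$ with sides $A$ and $B$, let $\mu(D)$ be the largest size of a dimatching from $A$ to $B$ plus the largest size of a dimatching from $B$ to $A$. Neither term increases when vertices are deleted.

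The \emph{double} $\widehat T$ of a tournament $T$ is the bipartite tournament with sides $\{v_1: v\in V(T)\}$ and $\{v_2: v\in V(T)\}$ whose arcs are $u_1v_2$ and $u_2v_1$ for each arc $uv$ of $T$, together with $v_1v_2$ for each vertex $v$. In other words, it is the usual bipartite double cover, with an extra arc between the two \emph{copies} of each vertex.

\begin{lemma}\label{lem:double}
    Let $T$ be a tournament.
    \begin{enumerate}[label=(\roman*), itemsep=0pt, topsep=2pt]
        \item If $\widehat T$ has a good colouring with $c$ colours, then $\dichia(T)\le c^2$.
        \item If $\widehat T$ has a dimatching of size $n+3$ from one side to the other, then $T$ has a dimatching of size $n$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) Let $\phi$ be the good colouring, and give each $v\in V(T)$ the colour $(\phi(v_1),\phi(v_2))$. A shortest directed cycle has length $3$ in a tournament and length $4$ in a bipartite tournament, since a longer one has a chord, which creates a shorter directed cycle. So it suffices to exclude monochromatic directed triangles and alternating $4$-cycles from $T$. A monochromatic directed triangle $xyz$ would give the alternating $4$-cycle $x_1x_2y_1z_2$ in $\widehat T$. An alternating $4$-cycle $wxyz$ would give the alternating $4$-cycle $w_1x_2y_1z_2$.

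    (ii) Let $X$ be the set of vertices of $T$ having a copy among the tails, and $Y$ the set of those having a copy among the heads. Each tail sends an arc to only one head, so each vertex of $X$ has at most one out-neighbour in $Y$. Any tournament on four vertices has a vertex of out-degree at least two, so $|X\cap Y|\le 3$. Discard the at most three arcs whose tail is a copy of a vertex of $X\cap Y$. The ends of the remaining arcs are copies of pairwise distinct vertices, and these vertices form a dimatching of size at least $n$ in $T$.
\end{proof}

\begin{lemma}\label{lem:bipartite}
    Every bipartite tournament $D$ with $\mu(D)\le s$ has a good colouring with at most $c_s$ colours.
\end{lemma}
\begin{proof}
    We use induction on $s$. If $s=0$ then $D$ has no arc, and one colour suffices. Let $s\ge 1$ and put $c=c_{s-1}$. Strong components can be coloured independently, so assume that $D$ is strongly connected. Fix a vertex $r$, call its side $A$ and the other side $B$, and let $L_i$ be the set of vertices at distance $i$ from $r$. The even layers partition $A$, the odd layers partition $B$, and no arc goes from $L_i$ to $L_j$ with $j\ge i+2$.

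    \begin{claim}\label{claim:layers}
        For each $i\ge 2$, the digraph $D[L_i,L_{i+1}]$ has a good colouring $\psi_i$ with colours in $[(c+1)^s]$.
    \end{claim}
    \begin{proofclaim}
        Take a minimal set $S\subseteq L_{i-1}$ such that every vertex of $L_i$ has an in-neighbour in $S$. By minimality, each $v\in S$ has an out-neighbour in $L_i$ with no other in-neighbour in $S$. These $|S|$ arcs form a dimatching, so $|S|\le s$.

        For $v\in S$, put $X_v=v^+\cap L_i$, and choose $u\in L_{i-2}$ with $u\ra v$. We have $v\Ra X_v$. We also have $L_{i+1}\Ra u$, because $L_{i+1}$ lies on the side opposite to $u$ and receives no arc from $u$. Thus the arc $uv$ extends every dimatching from $X_v$ to $L_{i+1}$, and so $\mu(D[X_v,L_{i+1}])\le s-1$. By induction, $D[X_v,L_{i+1}]$ has a good colouring $\phi_v$ with colours in $[c]$. Extend $\phi_v$ by giving colour $0$ to $L_i\setminus X_v$.

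        Let $\psi_i(x)=(\phi_v(x))_{v\in S}$. This takes at most $(c+1)^s$ values, which we rename as elements of $[(c+1)^s]$. Suppose that $xyx'y'$ is alternating for $\psi_i$, with $x,x'\in L_i$, and choose $v\in S$ with $x\in X_v$. Then $\phi_v(x')=\phi_v(x)\ne 0$, so $x'\in X_v$. The cycle therefore lies in $D[X_v,L_{i+1}]$ and is alternating for $\phi_v$, a contradiction.
    \end{proofclaim}

    \begin{claim}\label{claim:search}
        There is a colouring of $D$ with at most $4(c+1)^{2s}$ colours in which every alternating $4$-cycle has both of its vertices of $B$ in $r^+$.
    \end{claim}
    \begin{proofclaim}
        Let $\psi_{-1},\psi_0,\psi_1$ be constant with value $1$, and give each $x\in L_i$ the colour
        \[
            \big(i \bmod 4,\ \psi_{i-1}(x),\ \psi_i(x)\big).
        \]
        Consider an alternating $4$-cycle. Two opposite vertices of the cycle reach each other in two steps, so the indices of their layers differ by at most $2$. These indices agree modulo $4$, so they are equal. Hence the cycle lies between two layers. As it has arcs in both directions between them, they are consecutive, say $L_i$ and $L_{i+1}$. The colours in both layers record $\psi_i$, so the cycle is alternating for $\psi_i$, and Claim~\ref{claim:layers} gives $i\le 1$. Since $L_0$ has only one vertex, $i=1$. Finally, $L_1=r^+$.
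    \end{proofclaim}

    Reversing all arcs preserves $\mu(D)$ and strong connectivity. Claim~\ref{claim:search}, applied to the reversed digraph, thus gives a second colouring of $D$ in which every alternating $4$-cycle has both of its vertices of $B$ in $r^-$. Since $r^+$ and $r^-$ are disjoint, no $4$-cycle is alternating for both colourings. Giving each vertex the pair of its two colours yields a good colouring with at most $16(c+1)^{4s}=c_s$ colours.
\end{proof}

Now let $T$ be a tournament with no dimatching of size $n$. Lemma~\ref{lem:double}(ii) gives $\mu(\widehat T)\le 2(n+2)$. By Lemma~\ref{lem:bipartite}, $\widehat T$ has a good colouring with at most $c_{2n+4}$ colours, and Lemma~\ref{lem:double}(i) gives $\dichia(T)\le c_{2n+4}^{\,2}$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}
\localthm*

By Theorem~\ref{thm:dimatching}, it suffices to show that $T$ has no dimatching of size $2t^2+2$. Suppose it has one. By Lemma~\ref{lem:halving}, some head $b$ sends arcs to $t^2+1$ other heads. It also sends arcs to their tails, so $T[b^+]$ contains a dimatching of size $t^2+1$. In any colouring of $b^+$ with at most $t$ colours, two arcs $a_ib_i$ and $a_jb_j$ of this dimatching have tails of equal colour and heads of equal colour. The directed cycle $a_ib_ia_jb_j$ then lies within one colour class or between two. This contradicts $\dichia(T[b^+])\le t$. \qed

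\end{document}
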